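# Sharp broadband bounds for the field scattered by an arbitrary inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capdeboscq proved that the field scattered by a small disc of constant index is small, whatever the contrast, outside a small set of frequencies. We prove such an estimate for lossless inclusions of arbitrary shape and with arbitrary coefficients, in every dimension $d\ge2$. We find the exact order of the measure of the exceptional set, and replace a loss of more than two derivatives by an optimal gain of $1/6$ of a derivative. We also show that the sharp exponent in the Lafontaine–Spence–Wunsch resolvent bound "for most frequencies" is $d-1$.

## 1. Results

### 1.1 Setting

An *inclusion of radius* $\varepsilon$ in $\mathbb R^d$ consists of:

- a compact, possibly empty, set $O\subset\overline{B_\varepsilon}$, with complement $\Omega$;
- a real symmetric matrix $A(x)$ and a real function $q(x)$, both measurable, bounded and uniformly positive, with $A=\mathrm{Id}$ and $q=1$ for $|x|>\varepsilon$;
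- the space $V=H^1_0(\Omega)$ (sound-soft) or, if $\Omega$ is Lipschitz, $V=H^1(\Omega)$ (sound-hard).

Let $P=-q^{-1}\operatorname{div}A\nabla$ be the self-adjoint operator on $L^2(\Omega,q\,dx)$ defined by the form $\mathfrak a(u,v)=\int_\Omega A\nabla u\cdot\nabla\bar v$ on $V$. An *incident field* $u^i$ is a solution of $(\Delta+\omega^2)u^i=0$ in $\mathbb R^d$. The total field $u$ is locally in $V$ and solves $(P-\omega^2)u=0$ weakly, with $u^s=u-u^i$ outgoing. The *ball of contrast* $\lambda$ is the case $O=\emptyset$, $A=\mathrm{Id}$, $q=\lambda^2$ in $B_\varepsilon$.

On $L^2(S^{d-1})$, with norm $\|\cdot\|$, let $\pi_n$ be the projection onto spherical harmonics of degree $n$. Put
$$\langle n\rangle=1+n,\qquad \Pi_l=\sum_{n\ge l}\pi_n,\qquad \Lambda=\sum_n\langle n\rangle\pi_n,\qquad b=\frac{d-1}2,\qquad \nu_n=n+\frac d2-1 .$$
Up to normalisation, the norms used in [C, CLP] are
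$$\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|,\qquad \mathcal N^\sigma(u)^2=\sum_n\langle n\rangle^{2\sigma}\sup_{r>0}\|\pi_nu(r\,\cdot)\|^2 .$$

### 1.2 Previous results

For a disc of any contrast, small $\varepsilon$ and $\alpha>0$, the broadband theorem of Capdeboscq [C, Theorem 6.5] gives
$$\|\Pi_1u^s(r\,\cdot)\|_{H^\sigma}\le \frac{21}{\alpha}\Big(\frac{\varepsilon^{1/4}}r\Big)^{1/2}\mathcal N^{\sigma+2+\alpha}(\Pi_1u^i),\qquad r\ge\varepsilon^{1/4},$$
outside a set of frequencies of measure at most $\varepsilon^{1/8}|\log\varepsilon|$. The mean of $u^s$ is bounded there by a multiple of $(|\log\varepsilon|^{1/12}r)^{-1/2}$, plus a term that is not small uniformly in $\lambda$, outside a set of measure $O(|\log\varepsilon|^{-1/12}\log|\log\varepsilon|)$. We quote these bounds as its proof gives them, since the arXiv statement has some misprints.

Capdeboscq, Leadbetter and Parker [CLP, Theorem 2.5] treat the ball in $\mathbb R^3$. Their bound is $\frac{16}\alpha\frac{\varepsilon^{1/3}}r\mathcal N^{\sigma+2+\alpha}(u^i)$ for $r\ge\varepsilon^{1/3}$, outside a set of measure at most $\varepsilon^{1/3}|\log\varepsilon|$.

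For a fixed scatterer of general shape, consider the cut-off resolvent norm
$$\mathcal R(k)=\|\mathbf 1_{B_R}(P-k^2-i0)^{-1}\mathbf 1_{B_R}\|_{L^2\to L^2}.$$
Lafontaine, Spence and Wunsch [LSW] proved that $\mathcal R(k)\le Ck^{5d/2+\delta}$ outside a set of arbitrarily small measure, with exponent $5d/2-1+\delta$ for smoother obstacles. They left the sharp exponent open. Chandler-Wilde and Sadeghi obtained $2d+\delta$ for all compact sound-soft obstacles; see [CS, (2.16)]. For the Dirichlet Laplacian of a *bounded* domain, Weyl's law gives $k^{d-1}(1+\log^2k)$ [CS, (2.15)].

### 1.3 New results

For $L>\varepsilon$ define
$$w_n=(\varepsilon/L)^{\nu_n}\quad\text{if }\nu_n>0,\qquad\qquad w_0=\big(\log(L/\varepsilon)\big)^{-1/2}\quad\text{if }d=2 .$$

**Theorem 1.** Let $d\ge2$ and $l,m\ge0$ be integers. There is $C=C(d,l,m)$ with the following property. For every inclusion of radius $\varepsilon$ and every $L\ge C\varepsilon$, there is a set $I\subset(0,\infty)$ with
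$$|I|\le C\,\frac{w_lw_m}{L}\tag{1}$$
such that, for all $\omega\notin I$, all $r\ge L$ and all incident fields with $u^i=\Pi_mu^i$,
$$\|\Pi_lu^s(r\,\cdot)\|_{H^\sigma}\le (L/r)^{b}\,\mathcal N^{\sigma-1/6}(u^i)\qquad(0\le\sigma\le b),\tag{2}$$
$$\|\Pi_lu^s(r\,\cdot)\|\le (L/r)^{b}\,\sup_{\rho>0}\|u^i(\rho\,\cdot)\| .\tag{3}$$
If the inclusion is rotation invariant, (2) holds for all $\sigma\in\mathbb R$.

The constant does not depend on $O$, $A$ or $q$. The case $l=m=0$ covers the whole scattered field and all incident fields.

**Theorem 2 (optimality).**

(a) Let $m\ge0$ and $\kappa\ge1$. There is $c=c(d,m,\kappa)>0$ such that, whenever $L\ge2\varepsilon$, some ball of radius $\varepsilon$ and constant contrast has an interval of frequencies of length at least $c\,w_m^2/L$ on which
$$\|u^s(r\,\cdot)\|>\kappa\,(L/r)^b\,\mathcal N^0(u^i)$$
for all $r\ge L$ and all nonzero incident fields with $u^i=\pi_mu^i$.

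(b) For the sound-soft ball, fix $r>\varepsilon$, $l$, $m$ and $\sigma'<\sigma-1/6$. The supremum of $\|\Pi_lu^s(r\,\cdot)\|_{H^\sigma}/\mathcal N^{\sigma'}(u^i)$ over nonzero incident fields $u^i=\Pi_mu^i$ tends to infinity with $\omega$.

Thus (1) has the exact order when $l=m$, and balls of constant index are extremal among all inclusions, up to a constant. For a disc, $\Pi_1u^s$ is the field scattered by $\Pi_1u^i$, so the comparison with [C, CLP] is as follows, omitting constants.

| Case | $L$ in [C, CLP] | Their measure | Measure in (1), same $L$ | (1) tends to $0$ exactly when |
|---|---|---|---|---|
| $d=2$, $l=m=1$ | $\varepsilon^{1/4}$ | $\varepsilon^{1/8}\log\frac1\varepsilon$ | $\varepsilon^{5/4}$ | $L\gg\varepsilon^{2/3}$ |
| $d=2$, $l=m=0$ | $(\log\frac1\varepsilon)^{-1/12}$ | $(\log\frac1\varepsilon)^{-1/12}\log\log\frac1\varepsilon$ | $(\log\frac1\varepsilon)^{-11/12}$ | $L\gg(\log\frac1\varepsilon)^{-1}$ |
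| $d=3$, $l=m=0$ | $\varepsilon^{1/3}$ | $\varepsilon^{1/3}\log\frac1\varepsilon$ | $\varepsilon^{1/3}$ | $L\gg\varepsilon^{1/2}$ |

In dimension three, the power of $\varepsilon$ in [CLP] was therefore already the right one. In both dimensions $\mathcal N^{\sigma+2+\alpha}$ becomes $\mathcal N^{\sigma-1/6}$. In dimension two, the contrast-dependent term in the mean disappears. Unlike [C, CLP], we do not compute numerical constants. We do not claim that (1) is sharp for $l\ne m$.

The third theorem settles the question of the exponent in [LSW].

**Theorem 3.** Let $d\ge2$, and let $\varphi:[1,\infty)\to[1,\infty)$ denote a nondecreasing function.

(a) For every inclusion and every $R$ there is $C$ such that
$$|\{k\in[K,2K]:\mathcal R(k)>t\}|\le CK^{d-1}/t\qquad(K\ge1,\ t>0).$$
Hence, if $\int_1^\infty\frac{dk}{k\varphi(k)}<\infty$ and $\delta>0$, then $\mathcal R(k)\le C_\varphi\delta^{-1}k^{d-1}\varphi(k)$ for all $k\ge1$ outside a set of measure at most $\delta$.

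(b) There are a sound-soft Lipschitz obstacle with connected exterior (with $A=\mathrm{Id}$, $q=1$) and a radius $R$ such that, whenever $\int_1^\infty\frac{dk}{k\varphi(k)}=\infty$, the set $\{k\ge1:\mathcal R(k)>k^{d-1}\varphi(k)\}$ has infinite measure.

**Method.** We express the scattering matrix through the resolvent restricted to the sphere $|x|=\varepsilon$. At negative energies, that operator is controlled by the exterior medium alone. A weak-$L^1$ inequality transfers this control to most real frequencies. The general idea that analyticity and positivity limit bandwidth is classical in engineering; see [F, SGK].

## 2. Preliminaries

### 2.1 Two standard facts

*Limiting absorption.* Suppose $k>0$ and $k^2$ is not an eigenvalue of $P$. For each compactly supported $F\in V^*$, the equation $(P-k^2)u=F$ has a unique outgoing solution. It depends continuously on $F$, and it is the local $H^1$ limit of $(P-k^2-i\eta)^{-1}F$ as $\eta\downarrow0$.

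Indeed, truncation to a large ball by the Dirichlet-to-Neumann map gives a Fredholm family of index zero, analytic in $k$ near the positive axis. By Rellich's lemma, an element of its kernel at real $k$ is a compactly supported eigenfunction. We put the countably many excluded $k$ in all exceptional sets.

*The weak-$L^1$ inequality* ([AENSS, §1.3 and Appendix C], following Naboko). If $P$ is self-adjoint and $T_1,T_2$ are Hilbert–Schmidt, then $T_1(P-z-i0)^{-1}T_2$ exists for almost every real $z$, and
$$|\{z\in\mathbb R:\|T_1(P-z-i0)^{-1}T_2\|_{HS}>t\}|\le \frac Ct\|T_1\|_{HS}\|T_2\|_{HS},\tag{4}$$
with an absolute constant. In [AENSS] this is used to bound fractional moments of Schrödinger resolvents.

### 2.2 Bessel functions

Write $H_\nu=J_\nu+iY_\nu$, and let $\mathsf K_0,\mathsf K_1$ be the Macdonald functions. The Wronskian is $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi x)$. We use Nicholson's formula
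$$|H_\nu(x)|^2=\frac8{\pi^2}\int_0^\infty \mathsf K_0(2x\sinh t)\cosh(2\nu t)\,dt$$
and its consequences [W, §§13.73–13.74]:

- $|H_\nu(x)|$ decreases in $x$ and increases in $\nu\ge0$.
- $x|H_\nu(x)|^2\to2/\pi$ as $x\to\infty$. This function is nonincreasing if $\nu\ge\frac12$ and increasing if $\nu=0$.
- $\sqrt{x^2-\nu^2}\,|H_\nu(x)|^2\le2/\pi$ for $x>\nu\ge\frac12$.

For $\nu\ge\frac12$ we also have [W, §§3.31, 8.2; La]
$$J_\nu(\nu)\asymp|H_\nu(\nu)|\asymp\nu^{-1/3},\qquad |J_\nu(x)|\le\min\Big\{\nu^{-1/3},\Big(\frac{ex}{2\nu}\Big)^\nu\Big\}.\tag{5}$$
Evaluating at $x=\nu_n$ for the lower bound, and splitting at $x=\nu_n/2$ for the upper bound, gives
$$\sup_{x>0}x^{-\nu_0}|J_{\nu_n}(x)|\asymp\langle n\rangle^{1/6-b}.\tag{6}$$
This is trivially true also when $\nu_n=0$.

**Lemma 4.** For $\nu\ge\frac12$, $p=\nu-\frac12$ and $x>0$, with absolute constants,
$$c\max\Big(1,\frac\nu{2x}\Big)^p\le\sqrt x\,|H_\nu(x)|\le C\max\Big(1,\frac{4\nu}x\Big)^p .$$

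*Proof.* We have $x|H_\nu(x)|^2\ge2/\pi$. Next, insert $\cosh2\nu t\ge\frac12(2\sinh t)^{2\nu-1}\cosh t$ in Nicholson's formula, and use $\int_0^\infty\mathsf K_0(u)u^{2\nu-1}du=4^{\nu-1}\Gamma(\nu)^2$. This gives $|H_\nu(x)|\ge c\,\Gamma(\nu)(2/x)^\nu$. The lower bound follows from Stirling's formula and $2/e>1/2$.

For $x\ge2\nu$, the upper bound follows from the third item above. For $x\le2\nu$, Hankel's integral [W, §7.2] gives
$$\sqrt x\,|H_\nu(x)|\le\frac1{\Gamma(p+1)}\int_0^\infty e^{-u}u^p\Big(1+\frac u{2x}\Big)^pdu\le2^p+\frac{\Gamma(2\nu)}{\Gamma(\nu+\frac12)}x^{-p}.$$
Here $2\le4\nu/x$, and $\Gamma(2\nu)/\Gamma(\nu+\frac12)=4^p\Gamma(\nu)/\sqrt\pi\le C(4\nu)^p$. ∎

## 3. The scattering matrix

In §§3–5 we rescale so that $\varepsilon=1$. The frequency becomes $k=\varepsilon\omega$, and $L$ becomes $L/\varepsilon$. Theorems 1 and 2 are invariant under this change.

A sequence $(X_n)$ is identified with the multiplier $X=\sum X_n\pi_n$. In particular, $J(x)$ and $H(x)$ denote the multipliers $(J_{\nu_n}(x))$ and $(H_{\nu_n}(x))$. Write
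$$u^i(r\,\cdot)=(kr)^{-\nu_0}J(kr)a,\qquad u^s(r\,\cdot)=(kr)^{-\nu_0}H(kr)\,T(k)a\quad(r>1).\tag{7}$$
This defines the linear map $T=T(k)$.

It suffices to prove Theorem 1 when $a$ is a finite sum of spherical harmonics. Indeed, the truncated expansions of any incident field converge locally in $C^\infty$, their scattered fields converge likewise in $|x|>1$, and truncation does not increase the right sides of (2) and (3).

**Lemma 5.** Put $|a|_\sigma=\sup_{N\ge1}N^{\sigma-b}\|\mathbf 1_{\{\Lambda\le N\}}a\|$. For $0\le\sigma\le b$, with $C=C(d)$,
$$\|\Lambda^{-b-1}a\|\le2|a|_\sigma,\qquad |a|_\sigma\le C\mathcal N^{\sigma-1/6}(u^i),\qquad |a|_0\le C\sup_\rho\|u^i(\rho\,\cdot)\|.$$

*Proof.* The first bound follows from $\|\pi_na\|\le\langle n\rangle^b|a|_\sigma$. The second follows from $|a|_\sigma\le\|\Lambda^{\sigma-b}a\|$ and (6).

For the third, let $x_1=4dN$ and $\nu=\nu_n$ with $\langle n\rangle\le N$. On $[x_1,2x_1]$ we have $x|H_\nu(x)|^2\asymp1$. Write $J_\nu=|H_\nu|\cos\vartheta$. By the Wronskian, $\vartheta'=2/(\pi x|H_\nu|^2)\asymp1$. Hence $\int_{x_1}^{2x_1}J_\nu^2\,dx\ge c$. Averaging $\|u^i(\rho\,\cdot)\|^2$ over $k\rho\in[x_1,2x_1]$ gives
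$$\sup_\rho\|u^i(\rho\,\cdot)\|^2\ge cN^{-1-2\nu_0}\|\mathbf 1_{\{\Lambda\le N\}}a\|^2,$$
and $1+2\nu_0=2b$. ∎

Let $\gamma:V\to L^2(S^{d-1})$ be the trace from the side $|x|>1$. Define
$$G(k)=\gamma(P-k^2-i0)^{-1}\gamma^* .$$
Thus $G(k)f=\gamma v$, where $v$ is outgoing and $\mathfrak a(v,v')-k^2\int qv\overline{v'}=\langle f,\gamma v'\rangle$ for all compactly supported $v'\in V$. Let $G_0(k)$ be the same operator for free space, which is itself an inclusion in our sense.

**Lemma 6.** We have $\|T(k)\|\le1$ and
$$T(k)=\frac2{\pi i}\,H(k)^{-1}\big(G(k)-G_0(k)\big)H(k)^{-1}.\tag{8}$$

*Proof.* Since the coefficients are real, $\operatorname{Im}\int_{|x|=r}\bar u\,\partial_ru=0$ for $r>1$. There
$$u=\tfrac12(kr)^{-\nu_0}\big(\overline{H(kr)}\,a+H(kr)(a+2Ta)\big),$$
so the Wronskian gives $\|a+2Ta\|=\|a\|$. Hence $\|T\|\le1$.

Let $u_D=(kr)^{-\nu_0}\big(J(kr)-J(k)H(k)^{-1}H(kr)\big)a$ for $r>1$, and $u_D=0$ otherwise. This function is locally in $V$. Its exterior normal derivative at $r=1$ is
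$$f=\frac2{\pi i}k^{-\nu_0}H(k)^{-1}a .$$
By Green's formula, $u-u_D$ is the outgoing solution with source $\gamma^*f$. So $\gamma u=G(k)f$, that is,
$$J(k)+H(k)T=\frac2{\pi i}G(k)H(k)^{-1}.$$
Subtract the same identity for free space, where $T=0$. ∎

The next lemma is the source of the uniformity in the inclusion. For $K>0$, put $\tau_n=1$ if $\nu_n>0$, and $\tau_0=\log(2+1/K)$ if $d=2$. For a real multiplier $X$, put
$$[X]^2=\sum_n\langle n\rangle^{d-2}\tau_nX_n^2 .$$

**Lemma 7.** For every inclusion of radius $1$, all real multipliers $X,Z$ with $[X],[Z]<\infty$, and all $K,t>0$,
$$|\{k\in[K,2K]:\|XG(k)Z\|>t\}|\le C(d)\,K\,[X][Z]/t .$$

*Proof.* Let $\psi$ be a unit spherical harmonic of degree $n$. For $v\in V$ put $\phi(r)=\langle v(r\,\cdot),\psi\rangle$, $r\ge1$. Discarding the energy inside the unit ball, we get
$$\mathfrak a(v,v)+K^2\int q|v|^2\ \ge\ \mathcal E:=\int_1^\infty\Big(|\phi'|^2+\Big(\frac{n(n+d-2)}{r^2}+K^2\Big)|\phi|^2\Big)r^{d-1}dr .$$
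We claim that $|\phi(1)|^2\le C\tau_n\mathcal E$.

- If $d\ge3$, then $|\phi(1)|^2\le(\int_1^\infty|\phi'|)^2\le\mathcal E\int_1^\infty r^{1-d}dr\le\mathcal E$.
- If $d=2$ and $n\ge1$, then $|\phi(1)|^2\le2\int_1^\infty|\phi\phi'|\le\mathcal E$.
- If $d=2$ and $n=0$, let $r_1=1+1/K$. Some $r_0\in[r_1,2r_1]$ has $|\phi(r_0)|^2\le\mathcal E/(Kr_1)^2\le\mathcal E$. Also $|\phi(1)-\phi(r_0)|^2\le\mathcal E\log(2r_1)$.

Thus the bounded operator $B=\gamma(P+K^2)^{-1/2}$ satisfies $\|B^*\psi\|^2\le C\tau_n$. Since $\operatorname{rank}\pi_n\le C\langle n\rangle^{d-2}$,
$$h:=\|XB\|_{HS}\|B^*Z\|_{HS}\le C[X][Z].$$
By the functional calculus,
$$XG(k)Z=XBB^*Z+(k^2+K^2)\,XB(P-k^2-i0)^{-1}B^*Z .$$
If $t\le2h$, the lemma is trivial. Otherwise, $\|XG(k)Z\|>t$ forces
$$\|XB(P-k^2-i0)^{-1}B^*Z\|>t/(10K^2).$$
By (4), this occurs on a set of values of $k^2$ of measure at most $CK^2h/t$. Finally, $d(k^2)\ge2K\,dk$. ∎

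## 4. Proof of Theorem 1

Let $c_0\in(0,1/(4d)]$ be a constant depending only on $d$, fixed in Step 1. Assume $L\ge32/c_0$. For $s\in2^{\mathbb Z}$, put $K=s/L$ and consider $k\in[K,2K]$. Define
$$Q=\mathbf 1_{\{\Lambda\le c_0s\}},\qquad M_n=\sup_{x\ge s}\sqrt x\,|H_{\nu_n}(x)|,\qquad W_n=\langle n\rangle^{b+1}\frac{\max(M_n,s^{-\nu_0})}{|H_{\nu_n}(2K)|}.$$
With $Q^\perp=1-Q$, set
$$\Phi(k)=\|W\Pi_lQ^\perp(G-G_0)\Pi_mW\|+\|W\Pi_l(G-G_0)Q^\perp\Pi_mW\|,$$
$$I_s=\{k\in[K,2K]:\Phi(k)>c_0^b\,s^{1/2}\},\qquad I=\bigcup_sI_s .$$

**Step 1: the estimates outside $I$.** Let $k\in[K,2K]\setminus I_s$, $r\ge L$, $a=\Pi_ma$ and $0\le\sigma\le b$. Since $kr\ge s$ and $b=\nu_0+\frac12$, (7) gives
$$(kr)^b\|\Pi_lu^s(r\,\cdot)\|_{H^\sigma}\le\|\Lambda^\sigma MQTQa\|+\|\Lambda^{b+1}M\Pi_l(T-QTQ)\Pi_ma\| .$$

If $\langle n\rangle\le c_0s$, then $4\nu_n\le s$, so $M_n\le C$ by Lemma 4. (When $\nu_n=0$, $M_n=\sqrt{2/\pi}$.) Since $\|T\|\le1$, the first term is at most
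$$C(c_0s)^\sigma\|Qa\|\le C(c_0s)^b|a|_\sigma .$$

For the second term, use (8) and $T-QTQ=Q^\perp T+QTQ^\perp$. Because $|H_\nu|$ is decreasing,
$$\frac{\langle n\rangle^{b+1}M_n}{|H_{\nu_n}(k)|}\le W_n,\qquad\frac{\langle n\rangle^{b+1}}{|H_{\nu_n}(k)|}\le s^{\nu_0}W_n .$$
The second term is therefore at most $s^{\nu_0}\Phi(k)\|\Lambda^{-b-1}a\|\le2(c_0s)^b|a|_\sigma$.

As $s\le kL$, we obtain
$$\|\Pi_lu^s(r\,\cdot)\|_{H^\sigma}\le Cc_0^b\,(L/r)^b|a|_\sigma,$$
with $C$ independent of $c_0$. By Lemma 5, this gives (2) and (3) once $c_0=c_0(d)$ is small enough. From now on, constants may depend on $d,l,m$.

**Step 2: the weights.** We claim that
$$[W\Pi_l]\le Cw_l(1+s)^C,\qquad[W\Pi_lQ^\perp]\le Cw_le^{-cs},\tag{9}$$
and likewise with $m$ in place of $l$.

Let $\nu=\nu_n>0$ and $p=\nu-\frac12$. If $s\le1$, then $s^{-\nu_0}\le s^{-1/2}(4\nu/s)^p$. So for all $s$, Lemma 4 gives
$$\max(M_n,s^{-\nu_0})\le C\Big(1+\frac1s\Big)^{1/2}\max\Big(1,\frac{4\nu}s\Big)^p,\qquad\frac1{|H_\nu(2K)|}\le CK^{1/2}\min\Big(1,\frac{4K}\nu\Big)^p .$$
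Hence
$$W_n\le C\langle n\rangle^{b+1}\Big(\frac{1+s}L\Big)^{1/2}\theta_n^{\,p},\qquad\theta_n=\max\Big(1,\frac{4\nu}s\Big)\min\Big(1,\frac{4s}{L\nu}\Big).$$
If $4\nu\ge s$, then $\theta_n\le16/L$. Otherwise $\theta_n=\min(1,4s/(L\nu))$. Using $\nu\ge\langle n\rangle/2$ and $L\ge32/c_0$, we conclude that
$$\theta_n\le\min\Big(1,\frac{16(1+s)}L\Big)\ \text{ always},\qquad\theta_n\le\frac12\ \text{ if }\langle n\rangle>c_0s.\tag{10}$$

Suppose $\nu_l>0$. For $n\ge l$ we have $p=(\nu_l-\frac12)+(n-l)$, so
$$W_n\le Cw_l(1+s)^{\nu_l}\langle n\rangle^{b+1}\theta_n^{\,n-l}.$$
By (10), the last factor is at most $1$ for $\langle n\rangle\le c_0s$, and at most $2^{l-n}$ for $\langle n\rangle>c_0s$. Summing proves (9).

It remains to treat $d=2$, $l=0$. The terms $n\ge1$ are covered by the case $l=1$, as $w_1\le w_0$. For $n=0$, the asymptotics of $H_0$ at $0$ and $\infty$ give $|H_0(2K)|\ge c\tau_0(1+K)^{-1/2}$. Also $K\le s$ and
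$$\log L\le\log(2+s)+\tau_0\le C(1+s)\tau_0 .$$
Thus $\tau_0W_0^2\le C(1+s)/\tau_0\le C(1+s)^2w_0^2$. This term occurs in $[WQ^\perp]$ only if $s<1/c_0$. So (9) holds in this case too.

**Step 3: the measure of $I$.** Apply Lemma 7 to $G$ and to $G_0$, and use (9). After decreasing $c$,
$$|I_s|\le CKs^{-1/2}w_lw_me^{-cs}=C\,\frac{w_lw_m}L\,s^{1/2}e^{-cs}.$$
The sum over $s\in2^{\mathbb Z}$ converges, which proves (1).

Finally, suppose the inclusion is rotation invariant. Then $T$ commutes with rotations, hence with every $\pi_n$. Apply (2) with $\sigma=0$ to each $\pi_nu^i$, multiply by $\langle n\rangle^\sigma$, and sum the squares. This gives (2) for all real $\sigma$. ∎

## 5. Proof of Theorem 2

**(a)** We bound from below the width of the first quasi-resonance of [C, §4]. Put $\nu=\nu_m$ and
$$g(x)=\frac{xJ_\nu'(x)}{J_\nu(x)},\qquad y(x)=\frac{xY_\nu'(x)}{Y_\nu(x)},\qquad D=g-y=-\frac2{\pi J_\nu Y_\nu},\qquad\phi(k)=y(k)-g(\lambda k).$$
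For the ball of contrast $\lambda$, the transmission conditions show that $T$ acts in degree $m$ as multiplication by
$$T_m(k)=-\frac{J_\nu(k)\,(D(k)+\phi(k))}{J_\nu(k)\,(D(k)+\phi(k))+iY_\nu(k)\,\phi(k)}.\tag{11}$$

Let $k_0=\eta/L$, where $\eta=\eta(d,m,\kappa)\in(0,1)$ is small. Put $\mu=1$ if $\nu>0$, and $\mu=1/\log(1/k_0)$ if $\nu=0$. The expansions of the Bessel functions at the origin give, on $[k_0/2,k_0]$,
$$-y\asymp D\asymp\mu,\qquad c_\eta w_m^2\le|J_\nu/Y_\nu|\le1 .$$

Let $j_{\nu,i}$ be the positive zeros of $J_\nu$. Then $g(x)=\nu-\sum_i2x^2/(j_{\nu,i}^2-x^2)$. So on $(0,j_{\nu,1})$ the function $g$ decreases from $\nu$ to $-\infty$, and $g(x)\le\nu-cx^2$. Choose $x_0$ in this interval with $g(x_0)=y(k_0)$, and set $\lambda=x_0/k_0$. Then $\phi(k_0)=0$, $x_0^2\le C\mu$, and $|g(\lambda k)|\le C\mu$ for $k\le k_0$.

Both $g$ and $y$ solve $xf'=\nu^2-x^2-f^2$. Hence, on $[k_0/2,k_0]$,
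$$|k\phi'(k)|=|\lambda^2k^2-k^2+g(\lambda k)^2-y(k)^2|\le C\mu .$$
It follows that $|\phi|\le\frac12D\,|J_\nu/Y_\nu|$ on an interval that ends at $k_0$ and has length at least $c\,w_m^2/L$. There
$$|Y_\nu\phi|\le\tfrac12D|J_\nu|\le|J_\nu(D+\phi)|,$$
so $|T_m|\ge2^{-1/2}$ by (11).

For such $k$, for $r\ge L$ and for $a=\pi_ma$, the monotonicity properties in §2.2 and the inequality $kL\le\eta$ give
$$(r/L)^b\|u^s(r\,\cdot)\|=|T_m|(kL)^{-b}\sqrt{kr}\,|H_\nu(kr)|\,\|a\|\ge|T_m|(kL)^{\frac12-b}|H_0(kL)|\,\|a\|\ge\frac{|H_0(\eta)|}{\sqrt2}\|a\| .$$
Since $\mathcal N^0(u^i)\le C\|a\|$ and $|H_0(\eta)|\to\infty$ as $\eta\to0$, part (a) follows.

**(b)** For the sound-soft ball, $T_n=-J_{\nu_n}(k)/H_{\nu_n}(k)$. Let $k$ be large, $n=\lfloor k/8\rfloor$ and $\nu=\nu_n$. By the Wronskian and Lemma 4,
$$\frac2{\pi k}=|J_{\nu+1}Y_\nu-J_\nu Y_{\nu+1}|(k)\le\frac Ck\big(|T_n|+|T_{n+1}|\big).$$
So one of $|T_n|$, $|T_{n+1}|$ is at least $c$. For a unit harmonic $a$ of that degree, Lemma 4 and (6) give
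$$\|\Pi_lu^s(r\,\cdot)\|_{H^\sigma}\ge cr^{-b}k^{\sigma-b},\qquad\mathcal N^{\sigma'}(u^i)\le Ck^{\sigma'+1/6-b}.$$
The quotient tends to infinity. ∎

## 6. Proof of Theorem 3

In this section constants may depend on the scatterer and on $R$.

### 6.1 The upper bound

The form $\mathfrak a$ is a Dirichlet form. It satisfies the Nash inequality
$$\|v\|_2^{2+4/d}\le C\big(\mathfrak a(v,v)+\|v\|_2^2\big)\|v\|_1^{4/d},$$
as one sees by extending $v$ to $\mathbb R^d$, by zero or by Stein's extension operator. Consequently $\|e^{-\tau P}\|_{L^2\to L^\infty}\le C\tau^{-d/4}$ for $0<\tau\le1$ [D, §2.4].

Let $\chi=\mathbf 1_{B_R}$ and $E=\mathbf 1_{[0,8K^2]}(P)$. Then
$$\|\chi E\|_{HS}^2\le e^{16}\|\chi e^{-P/K^2}\|_{HS}^2\le CK^d .$$
For $k\in[K,2K]$, the spectral theorem gives
$$\mathcal R(k)\le\|\chi E(P-k^2-i0)^{-1}E\chi\|+\frac1{4K^2}.$$
If $t\le K^{-2}$, the claimed bound is trivial. Otherwise, (4) shows that $\mathcal R(k)>t$ on a set of values of $k^2$ of measure at most $CK^d/t$. This proves the first assertion of (a).

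For the second assertion, take $t=C_\varphi\delta^{-1}K^{d-1}\varphi(K)$ and sum over $K=2^i$, $i\ge0$. The series $\sum_i1/\varphi(2^i)$ converges exactly when $\int_1^\infty dk/(k\varphi(k))$ does.

### 6.2 The lower bound

As in the conditional lower bound of [LSW], we use quasimodes with well-distributed frequencies. Ours are whispering-gallery modes of an opened circular sector, as in Bunimovich's mushroom billiard [B]. We prove the required spacing by varying the shape.

**The obstacle.** Use cylindrical coordinates $x=(\rho\cos\vartheta,\rho\sin\vartheta,x_3,\dots,x_d)$. For parameters $(\beta,\xi_3,\dots,\xi_d)\in[1,2]^{d-1}$, let
$$U=\{0<\rho<1,\ \ 0<\vartheta<\pi/\beta,\ \ 0<x_i<\pi/\sqrt{\xi_i}\ \ (i\ge3)\},$$
$$O=\{\tfrac18\le\rho\le2,\ \ -1\le\vartheta\le4,\ \ -1\le x_i\le4\ \ (i\ge3)\}\setminus U .$$
In these coordinates, $O$ is a box with a rectangular pit in the face $\rho=\frac18$. It is compact and Lipschitz, and its exterior is connected. Take $R$ with $O\cup U\subset B_R$.

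**Quasimodes.** For large $K\in2^{\mathbb N}$, let $\mathcal A_K$ be the set of integer vectors $\alpha=(n,m,\ell_3,\dots,\ell_d)$ with
$$K\le n<2K,\qquad1\le m\le K/4,\qquad K\le\ell_i<2K .$$
It has $K^d/4$ elements. Put $\nu=\beta n$ and $j=j_{\nu,m}$. The function
$$v_\alpha=J_\nu(j\rho)\sin(\nu\vartheta)\prod_{i\ge3}\sin(\ell_i\sqrt{\xi_i}\,x_i)$$
is a Dirichlet eigenfunction of $U$, with eigenvalue $z_\alpha=j^2+\sum_i\xi_i\ell_i^2$.

The function $\sqrt xJ_\nu(x)$ solves $f''+\big(1-(\nu^2-\frac14)x^{-2}\big)f=0$. By Sturm comparison, its zeros are more than $\pi$ apart, and every interval of length $4$ in $[2\nu,\infty)$ contains one in its interior. Hence
$$\nu<j\le2\nu+4m\le3\nu .$$
By (5) and $J_\nu'=\frac\nu xJ_\nu-J_{\nu+1}$, both $v_\alpha$ on $\{\rho\le\frac15\}$ and $\partial_\rho v_\alpha$ on $\{\frac17\le\rho\le\frac15\}$ are $O(e^{-cK})$, because $3e/10<1$. On the other hand, $|Y_\nu(j)|\le|H_\nu(\nu)|\le C$, so
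$$\int_0^1J_\nu(j\rho)^2\rho\,d\rho=\tfrac12J_\nu'(j)^2=\frac2{\pi^2j^2Y_\nu(j)^2}\ge cK^{-2}.$$

Multiply $v_\alpha$ by a smooth function of $\rho$ that vanishes for $\rho\le\frac17$ and equals $1$ for $\rho\ge\frac15$. Extend the product by zero outside $U$. The result $u_\alpha$ lies in the domain of $P$, is supported in $B_R$, and satisfies
$$\|(P-z_\alpha)u_\alpha\|_2\le Ce^{-cK}\|u_\alpha\|_2 .$$
Compactly supported functions are outgoing, so
$$\mathcal R(k)\ge\big(|k^2-z_\alpha|+Ce^{-cK}\big)^{-1}.\tag{12}$$

**Spacing.** Call $\alpha\in\mathcal A_K$ *isolated* if $|z_\alpha-z_{\alpha'}|>K^{1-d}$ for all other $\alpha'\in\mathcal A_K$.

**Lemma 8.** If the parameters are uniformly distributed in $[1,2]^{d-1}$, each $\alpha\in\mathcal A_K$ fails to be isolated with probability at most $C(d)K^{-1}\log K$.

*Proof.* We sum the probabilities of the events $|z_\alpha-z_{\alpha'}|\le K^{1-d}$ over $\alpha'=(n',m',\ell')\ne\alpha$.

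*Case $\ell'\ne\ell$* (so $d\ge3$). The difference $z_\alpha-z_{\alpha'}$ is affine in each $\xi_i$. For some $i$, its slope has modulus at least $2K|\ell-\ell'|_\infty$. So the probability is at most $K^{-d}/|\ell-\ell'|_\infty$. There are at most $K^2$ pairs $(n',m')$, and
$$\sum_{\ell'\ne\ell}|\ell-\ell'|_\infty^{-1}\le CK^{d-3}\log K .$$
The total is at most $CK^{-1}\log K$.

*Case $\ell'=\ell$.* The event implies $|h(\beta)|\le K^{-2}$, where $h(\beta)=j_{\beta n,m}-j_{\beta n',m'}$. This is impossible if $n=n'$, because the zeros are more than $\pi$ apart. Suppose $n>n'$; the other case is symmetric.

Watson's formula [W, §15.6] for the derivative of a zero is
$$\frac{dj}{d\nu}=2j\int_0^\infty\mathsf K_0(2j\sinh t)e^{-2\nu t}dt .$$
It can be written as $\nu\,dj/d\nu=F(\nu,j)$, where
$$F(\nu,x)=x\int_0^\infty\mathsf K_0(\zeta)e^{-u}du,\qquad\zeta=2x\sinh\frac u{2\nu}.$$
All relevant points $(\nu,j)$ lie in the rectangle $[K,4K]\times[K,12K]$. There $\zeta\ge u/4$ for all $u$, and $\zeta\le30$ for $u\le2$. Since $\mathsf K_0,\mathsf K_1$ are positive and decreasing, and $\zeta\mathsf K_1(\zeta)\le1$,
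$$\partial_\nu F=\frac{x^2}{\nu^2}\int_0^\infty\mathsf K_1(\zeta)\,u\cosh\Big(\frac u{2\nu}\Big)e^{-u}du\ge c,$$
$$|\partial_xF|\le\int_0^\infty\big(\mathsf K_0(\zeta)+\zeta\mathsf K_1(\zeta)\big)e^{-u}du\le C .$$
Therefore, wherever $|h|\le K^{-2}$,
$$\beta h'(\beta)=F(\beta n,j_{\beta n,m})-F(\beta n',j_{\beta n',m'})\ge c(n-n')-CK^{-2}.$$
For large $K$ this gives $h'\ge c'(n-n')$ at those points. In particular, $h$ takes each value in $[-K^{-2},K^{-2}]$ at most once. Hence $\{|h|\le K^{-2}\}$ has measure at most $CK^{-2}/|n-n'|$. Summing over $m'$ and $n'\ne n$ gives $CK^{-1}\log K$. ∎

**Conclusion.** By Lemma 8, the expected proportion of non-isolated indices is summable over $K\in2^{\mathbb N}$. So for almost all parameters this proportion tends to zero. Fix such parameters; the choice does not depend on $\varphi$. For all large dyadic $K$, there are then at least $K^d/8$ isolated indices.

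Choose $C_1$ so that $k>0$ and $|k^2-z_\alpha|\le1$ imply $k\in[K/2,C_1K]$ for all $\alpha\in\mathcal A_K$. Suppose $\int_1^\infty dk/(k\varphi(k))=\infty$, and put
$$\varphi_K=\varphi(C_1K),\qquad t_K=(C_1K)^{d-1}\varphi_K .$$
The sum of $1/\varphi_K$ over dyadic $K$ diverges. It still diverges if we keep only those $K$ with $\varphi_K\le K$.

For large such $K$, the error $Ce^{-cK}$ in (12) is at most $1/(2t_K)$. Hence
$$\mathcal R(k)>t_K\ge k^{d-1}\varphi(k)\qquad\text{whenever }|k^2-z_\alpha|<\frac1{2t_K}.$$
As $\alpha$ runs over the isolated indices, these intervals of $k$ are disjoint, because $1/t_K\le K^{1-d}$. Each has length at least $c/(Kt_K)$. So
$$|\{k\in[K/2,C_1K]:\mathcal R(k)>k^{d-1}\varphi(k)\}|\ge\frac{cK^d}{Kt_K}\ge\frac{c'}{\varphi_K}.$$
The intervals $[K/2,C_1K]$ have bounded overlap. Summing over $K$ proves (b). ∎
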